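\documentclass[12pt]{amsart}
\usepackage{amsmath,enumerate,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Contractions with unit coefficients]{Contractions with unit coefficients for affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An affine building has an equivariant contraction, supported along geodesic cones, with all coefficients equal to $0$ or $\pm1$. So do its standard refinements, and the barycentric subdivision of any refinement. The same holds for all refinements if and only if the dimension is at most two. In higher dimensions no bound is valid for all refinements.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a discrete affine building of dimension $n$, with its $CAT(0)$ metric and its complete system of apartments. The main example is the reduced Bruhat-Tits building of a reductive group $G$ over a non-archimedean local field. Apartments are modeled on the Coxeter complex of an affine Weyl group $W$. A {\it refinement} of $X$ is obtained by cutting each chamber of the Coxeter complex into finitely many convex polytopes, $W$-invariantly and face to face, and copying the result to all apartments. Its closed cells are called facets. A refinement is of {\it Coxeter type} if the refined apartment is the Coxeter complex of an affine reflection group. An example is the standard refinement $X_m$, in which $m-1$ equally spaced hyperplanes are inserted between any two consecutive parallel walls: this rescales the Coxeter complex by $1/m$ about a special vertex. Of course $X_1=X$.

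Fix a refinement, and let $C_*(X)$ be its cellular chain complex over $\Z$, augmented by $C_{-1}(X)=\Z$. A {\it contraction} based at a vertex $x$ is a map $c$ of degree one with $c(1)=x$ and $\partial c+c\partial=1$. We write $c(\sigma)=\sum c(\sigma,\tau)\tau$ and ask for the following properties:
\begin{enumerate}
\item $c$ commutes with all type-preserving automorphisms of the building that fix $x$. In the Bruhat-Tits case these include the parahoric group $G_x$.
\item $c(\sigma)$ is supported in the smallest subcomplex containing all geodesics from $x$ to points of $\sigma$.
\item $c(\sigma,\tau)\in\{0,1,-1\}$ for all $\sigma$ and $\tau$.
\end{enumerate}
Our main result (Theorems \ref{T:dual} and \ref{T:bary}) is that such a contraction exists, for every vertex $x$, in each of the following cases:
\begin{enumerate}[(a)]
\item the refinement is of Coxeter type,
\item the refinement is the barycentric subdivision of an arbitrary refinement,
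\item the refinement is arbitrary and $n\leq 2$.
\end{enumerate}
In case (b) the contraction is canonical, and it is also equivariant for automorphisms that permute the types. The restriction in (c) is sharp. If $n\geq 3$ then, for every $B$, there is a refinement of $X$ for which (2) alone forces a coefficient of absolute value at least $B$ (Theorem \ref{T:large}). For an arbitrary refinement we bound $|c(\sigma,\tau)|$ by the number of maximal flags that start at $\tau$ in an apartment.

Contractions with bounded coefficients were introduced by Opdam and Solleveld, first for affine Coxeter complexes \cite{OS1} and then for buildings \cite{OS2}, in order to pass from Hecke algebras to Schwartz algebras. Bestvina and Savin \cite{BS} treated refined Bruhat-Tits buildings. They obtained $G_x$-equivariance, property (2), and a bound on the coefficients. Their bound comes from a compactness argument for Lipschitz maps; it is not explicit, and it depends on the building and on the refinement. Property (3) replaces it by the least possible value. Case (a) covers the refinements $X_m$ used for representations of rational depth, as in \cite{BKV} and \cite{BS}, and case (b) covers every real depth. In the last section we deduce that the contraction of the Schneider-Stuhler complex considered in \cite{BS} can be chosen so that each nonzero matrix entry is an averaging operator, up to sign.

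The reason for (3) is that a geodesic cone is a convex polytope, and transversal convex sets of complementary dimensions meet at most once. For (a) and (c) we intersect the cone with Poincar\'e's dual cells. In the cubical grid this way of approximating chains appears in White's form of the deformation theorem \cite{Wh}. The flat dual cells that we need for Coxeter complexes are those of Wythoff's construction \cite{Co}. For (b) we use the classical simplicial approximation that sends a point to the barycenter of the smallest cell containing it.

We do not know whether (3) can be achieved for every refinement cut out by hyperplanes. We also note that the cells in our examples with large coefficients are not all simplices.

\section{Cellular approximation of convex polytopes}

Let $A$ be a locally finite decomposition of $\R^n$ into compact convex polytopes that meet face to face. The word interior always means relative interior. For $Q\subset\R^n$ let $N(Q)$ be the smallest subcomplex containing $Q$. It is the union of the cells whose interiors meet $Q$.

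Let $P_*$ be the augmented complex of polyhedral chains in $\R^n$. Thus $P_{-1}=\Z$, and $P_d$ is generated by the oriented convex polytopes of dimension $d$, with two relations: reversing the orientation changes the sign, and a polytope is the sum of the pieces of any subdivision. It contains $C_*(A)$ as a subcomplex. An {\it approximation} is a chain map $\phi:P_*\to C_*(A)$ which is the identity on $C_*(A)$, and such that $\phi(Q)$ is supported in $N(Q)$ for every convex polytope $Q$. We write $\phi(Q)=\sum\phi(Q,\tau)\tau$.

Let $x$ be a vertex of $A$. If $x$ is not in the affine span of $Q$, let $x*Q$ be the pyramid with apex $x$ and base $Q$, oriented so that $Q$ has coefficient $1$ in its boundary. Otherwise put $x*Q=0$. Put also $x*1=x$. This is the usual cone operator on $P_*$, and $\partial(x*Q)+x*\partial Q=Q$. Applying $\phi$ to this identity gives:

\begin{lemma}\label{L:cone}
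If $\phi$ is an approximation, then $c(\sigma)=\phi(x*\sigma)$ is a contraction of $C_*(A)$ based at $x$, and it satisfies (2).
\end{lemma}

Our first approximation uses dual cells. Choose a point $p_F$ in the interior of every cell $F$. If $\tau$ has dimension $d$, its dual cell $\tau^*$ is the union of the simplices $[p_{F_d},\ldots,p_{F_n}]$ over all flags of cells $\tau=F_d<\cdots<F_n$. Let $\nu(\tau)$ be the number of these flags. We call $\tau^*$ {\it flat} if it lies in an affine subspace of dimension $n-d$.

\begin{prop}\label{P:dual}
There is an approximation $\phi$ such that $|\phi(Q,\tau)|\leq\nu(\tau)$ for every convex polytope $Q$ and every cell $\tau$. Moreover, $|\phi(Q,\tau)|\leq 1$ whenever $\tau^*$ is flat or $\dim\tau\geq n-1$.
\end{prop}

\begin{proof}
Put $v_t=(t,t^2,\ldots,t^n)$. Let $Q$ and $Z$ be convex polytopes. Then $Q+v_t$ meets $Z$ exactly when $v_t$ lies in the polytope $Z-Q$. The curve $v_t$ meets any hyperplane finitely many times. Hence $Q+v_t$ meets $Z$ either for all small $t>0$ or for none, and the first case requires $\dim(Z-Q)=n$. The same applies to faces, so $Q+v_t$ and $Z$ are in general position for small $t>0$.

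If $Q$ and $Z$ are oriented and $\dim Q+\dim Z=n$, let $Q\cdot Z$ be the intersection number of $Q+v_t$ and $Z$ for small $t>0$. It is $\pm1$ if they cross transversally at a point interior to both, and $0$ if they are disjoint; there is no other case. This pairing extends bilinearly to polyhedral chains, and it satisfies
\[
\partial Q\cdot Z=(-1)^{\dim Q}\,Q\cdot\partial Z \qquad\text{if }\dim Q+\dim Z=n+1.
\]
We recall the standard properties of dual cells (\cite{ST}, Chapter X). For a $d$-cell $\tau$, the dual cell $\tau^*$ is a ball, and it can be oriented so that $\tau\cdot\tau^*=1$. It is disjoint from all other $d$-cells. Its boundary has the form $\partial\tau^*=\sum e(\rho,\tau)\rho^*$, where $\rho$ runs over $(d+1)$-cells. Define $\phi(1)=1$ and
\[
\phi(Q)=\sum_{\dim\tau=\dim Q}(Q\cdot\tau^*)\,\tau.
\]
Then $\phi$ is the identity on $C_*(A)$. In particular, the coefficient of $\tau$ in $\partial\rho$ is $\partial\rho\cdot\tau^*=(-1)^{d+1}e(\rho,\tau)$. So for $Q$ of dimension $d+1$,
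\[
\partial Q\cdot\tau^*=(-1)^{d+1}\sum_\rho e(\rho,\tau)\,(Q\cdot\rho^*)
\]
is the coefficient of $\tau$ in $\partial\phi(Q)$. The duals of the vertices tile $\R^n$, so $\phi$ takes a point to a vertex. Thus $\phi$ is a chain map. If $Q\cdot\tau^*\neq0$ then, letting $t\to0$, we see that $Q$ meets $\tau^*$. Each point of $\tau^*$ is interior to a cell containing $\tau$. Hence $\tau\subset N(Q)$, and $\phi$ is an approximation.

Now let $Q$ be convex of dimension $d$. Each simplex of $\tau^*$ contributes $0$ or $\pm1$ to $Q\cdot\tau^*$, which gives the bound $\nu(\tau)$. Suppose that $\tau^*$ is flat and that some simplex contributes. Then the affine spans of $Q+v_t$ and $\tau^*$ meet in a single point, and this point is interior to only one simplex. If $d=n$, then $\tau^*$ is a point, hence flat. If $d=n-1$, then $\tau^*$ is a path made of two segments. When both contribute, the path crosses the hyperplane spanned by $Q+v_t$ and then crosses back, so the contributions cancel.
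\end{proof}

\begin{lemma}\label{L:flat}
If $A$ is the Coxeter complex of an affine reflection group, then the points $p_F$ can be chosen so that all dual cells are flat.
\end{lemma}

\begin{proof}
Take the orbit of an interior point of a chamber. It has one point $p_C$ in each chamber $C$. For any cell $F$, let $p_F$ be the average of the points $p_C$ with $C\supset F$. These points form one orbit of the finite group generated by the reflections in the walls through $F$. The fixed set of this group is the affine span $L$ of $F$, so $p_F\in L$. A wall that does not contain $F$ has all these points strictly on the same side as the interior of $F$. Hence $p_F$ is interior to $F$.

The orthogonal projection to $L$ is constant on orbits of the finite group. So the points $p_C$ with $C\supset F$ lie in one fiber of the projection. Every vertex of $F^*$ is an average of some of them, so $F^*$ lies in that fiber.
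\end{proof}

The second approximation involves no choices. Let $b_F$ be the center of mass of $F$, and let $A'$ be the barycentric subdivision of $A$. Let $Q$ be an oriented convex polytope of dimension $d$. The nonempty sets $F\cap R$, where $F$ is a cell of $A$ and $R$ is a face of $Q$ (possibly $Q$ itself), form a cell structure $A_Q$ on $Q$. The interior of a cell $E$ of $A_Q$ lies in the interior of a unique cell $F(E)$ of $A$, and $E\mapsto F(E)$ preserves inclusions. Thus $b_E\mapsto b_{F(E)}$ defines a simplicial map $A_Q'\to A'$. Let $\beta(Q)\in C_d(A')$ be the image of the fundamental chain of $A_Q'$, and put $\beta(1)=1$.

\begin{prop}\label{P:bary}
The map $\beta$ is an approximation for the cell structure $A'$, and $|\beta(Q,\tau)|\leq1$ for every convex polytope $Q$ and every simplex $\tau$ of $A'$.
\end{prop}

\begin{proof}
The construction is compatible with passing to a face of $Q$. So $\partial\beta(Q)=\sum\beta(R)$, where $R$ runs over the codimension one faces with the boundary orientation. We show by induction on $d$ that $\beta$ is well defined on $P_d$. There is nothing to prove for $d=0$. Let $Q$ be subdivided into pieces $Q_i$, and let $L$ be its affine span. By induction, $\beta(Q)-\sum\beta(Q_i)$ is a $d$-cycle. It lies in the subcomplex of $A'$ spanned by the $b_F$ such that the interior of $F$ meets $L$. The map $F\mapsto F\cap L$ identifies the poset of these $F$ with the poset of cells of the induced cell structure on $L$. Hence this subcomplex is homeomorphic to $\R^d$, and the cycle is zero. Thus $\beta$ is a chain map on $P_*$.

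Let $\sigma=[b_{F_0},\ldots,b_{F_d}]$ be a simplex of $A'$. Each of its points is interior to one of the $F_i$, so $\beta(\sigma)$ is a multiple of $\sigma$. Taking boundaries and using induction, we get $\beta(\sigma)=\sigma$.

A $d$-simplex of $A_Q'$ is given by a flag $E_0<\cdots<E_d$ with $\dim E_i=i$. It contributes $\pm1$ to the coefficient of the simplex $\tau$ given by $F_0<\cdots<F_d$ exactly when $F(E_i)=F_i$ for all $i$. Assume that this is so. Then $F_i\cap Q$ is a nonempty face of $F_{i+1}\cap Q$. It is a proper face, since $Q$ meets the interior of $F_{i+1}$. As $\dim Q=d$, this forces $\dim (F_i\cap Q)=i$. The cell $E_i$ is contained in the cell $F_i\cap Q$ and has the same dimension, so $E_i=F_i\cap Q$. Thus at most one flag contributes, and $|\beta(Q,\tau)|\leq1$.

It remains to show that such a $\tau$ lies in $N(Q)$, formed in $A'$. Let $\sigma(y)$ be the simplex of $A'$ that has $y$ in its interior. If $y$ is interior to $F$, then $b_F$ is a vertex of $\sigma(y)$. Also $\sigma(y')\supset\sigma(y)$ for all $y'$ close to $y$. Let $y_0$ be the point $E_0$, and successively choose $y_i$ in the interior of $E_i$ so close to $y_{i-1}$ that $\sigma(y_i)\supset\sigma(y_{i-1})$. Then $y_d\in Q$, and every $b_{F_i}$ is a vertex of $\sigma(y_d)$. So $\tau\subset\sigma(y_d)\subset N(Q)$.
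\end{proof}

\section{Equivariant contractions}

Let $X$ be an affine building with a refinement, and let $A$ be the refined model apartment. A {\it chart} is a type-preserving isometry $\iota$ from $A$ onto an apartment of $X$; types always refer to the unrefined building. We use the following standard facts \cite{AB}. Any two facets lie in a common apartment, and apartments are convex. For two charts $\iota$ and $\iota'$, the map $\iota'^{-1}\iota$ agrees on its domain with an element of $W$. The stabilizer in $W$ of a point is a finite reflection group, and a closed chamber of that group meets each of its orbits exactly once. For a facet $\tau$ of $X$, the number $\nu(\tau)$ is computed in any apartment containing $\tau$.

\begin{thm}\label{T:dual}
For every refinement of $X$ and every vertex $x$ of it, there is a contraction based at $x$ which satisfies (1), (2) and $|c(\sigma,\tau)|\leq\nu(\tau)$. If the refinement is of Coxeter type, or if $n\leq2$, it can be chosen to satisfy (3) as well.
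\end{thm}

\begin{proof}
Let $x_0\in A$ be a vertex that some chart takes to $x$. Let $c_A$ be the contraction of $C_*(A)$ based at $x_0$ given by Lemma \ref{L:cone} and Proposition \ref{P:dual}. For a refinement of Coxeter type we use the points of Lemma \ref{L:flat}. Since $x_0*\sigma$ is a convex polytope or zero, $c_A$ satisfies the stated bounds. For $n\leq 2$ this is because every $\tau$ occurring in $c_A(\sigma)$ has dimension at least $1\geq n-1$.

As in \cite{OS1} and \cite{BS}, we use $c_A$ on orbit representatives only. Let $D\subset A$ be a closed chamber of the stabilizer of $x_0$ in $W$; if the stabilizer is trivial, $D=A$. This is a subcomplex of $A$. For every facet $\sigma$ of $X$ there is a chart $\iota$ with $\iota(x_0)=x$ and $\sigma\subset\iota(D)$. Write $\sigma=\iota(\sigma_0)$ and put
\[
c(\sigma)=\iota(c_A(\sigma_0)).
\]
Let $\iota'$ be another such chart, and let $w\in W$ agree with $\iota'^{-1}\iota$. Then $w$ fixes $x_0$ and takes $\sigma_0\subset D$ into $D$. So it fixes every point of $\sigma_0$, and $\iota=\iota'$ on $\sigma_0$. The set where two charts agree is convex, because geodesics are unique, and it is a subcomplex, because charts preserve types. By (2) it contains the support of $c_A(\sigma_0)$. Thus $c(\sigma)$ does not depend on $\iota$.

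A chart that serves for $\sigma$ serves for its faces, so $\partial c+c\partial=1$. Property (2) and the bounds are inherited from $c_A$. If $g$ is a type-preserving automorphism fixing $x$, then the chart $g\iota$ serves for $g\sigma$. This gives (1).
\end{proof}

\begin{thm}\label{T:bary}
Let $X'$ be the barycentric subdivision of any refinement of $X$. For every vertex $x$ of $X'$ there is a contraction $c_x$ of $C_*(X')$, based at $x$, which satisfies (1)--(3). Moreover, $gc_xg^{-1}=c_{gx}$ for every automorphism $g$ of the building that preserves the given refinement.
\end{thm}

\begin{proof}
Put $c_x(\sigma)=\beta(x*\sigma)$, computed in an apartment that contains $x$ and $\sigma$. The union $Q$ of the geodesics from $x$ to $\sigma$ does not depend on the apartment. The definition of $\beta(Q)$ involves only $Q$ and the facets whose interiors meet $Q$, and these lie in every apartment containing $Q$. So $c_x(\sigma)$ is well defined, and it is natural with respect to automorphisms. The other properties can be checked inside one apartment, where they follow from Lemma \ref{L:cone} and Proposition \ref{P:bary}.
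\end{proof}

Without the barycentric subdivision this stronger equivariance can fail. In the Coxeter complex of type $\tilde A_2$, let $x$ and $u$ be the far vertices of a rhombus made of two chambers. By (2), $c(u)$ lies in the rhombus. If it were invariant under the reflection in the line through $x$ and $u$, the coefficient of $x$ in $\partial c(u)=u-x$ would be even.

\section{Refinements with large coefficients}

\begin{thm}\label{T:large}
Let $X$ be an affine building of dimension $n\geq3$, and let $B>0$. There is a refinement of $X$, invariant under all automorphisms of the building, with the following property. Every contraction that is based at a vertex of the unrefined building and satisfies (2) has a coefficient of absolute value at least $B$.
\end{thm}

No equivariance is assumed, and the proof also applies to contractions with real coefficients. The idea is to string many polytopes along a segment, so that an edge path can get across each polytope only along one of four special edges, and each special edge is shared by many polytopes. By the {\it winding} of a continuous map to $\R/\Z$ along a path we mean the increment of a continuous real lift.

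\begin{prop}\label{P:example}
For every integer $M\geq1$ there are a finite polyhedral complex $Y\subset\R^3$, a triangle $\Delta$ with vertices $x,u,v$, and a continuous map $\theta:Y\cup\Delta\to\R/\Z$ such that:
\begin{enumerate}[(i)]
\item $x$ and $u$ are vertices of $Y$, the segment $[x,u]$ lies in $Y$, and $[x,v]\cup[v,u]$ meets $Y$ only in $x$ and $u$,
\item $x$ is a vertex of the convex hull of $Y\cup\Delta$,
\item the winding of $\theta$ along $[x,u]$ is $M^4$,
\item the winding of $\theta$ is $\pm1$ along $4M^3$ edges of $Y$, and $0$ along all other edges of $Y$.
\end{enumerate}
\end{prop}

We first construct the polytopes. Write points of $\R^3$ as $(y,s)$ with $y=(y_1,y_2)$. On the square $S=[-1,1]^2$ consider the non-negative functions
\[
\lambda_1=1-y_1,\qquad\lambda_2=1-y_2,\qquad\lambda_3=1+y_1,\qquad\lambda_4=1+y_2,
\]
and let $S_j$ be the side on which $\lambda_j$ vanishes. The function $\eta(y)=y_1y_2$ is affine on each side, with values $1$ and $-1$ at its ends.

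Let $I=\{1,\ldots,M\}^4$. A {\it $j$-row} is a subset of $I$ obtained by fixing all coordinates except the $j$-th. There are $4M^3$ rows, and each $a\in I$ lies in one $j$-row for every $j$. For each $j$-row $\ell$ choose a closed segment $J_\ell$ of positive length in the interior of $S_j$, so that all these segments are disjoint. Given $\delta,\epsilon\in(0,1)$, put
\[
f_a=\sum_{j=1}^4a_j\delta^j\lambda_j,\qquad q_a^\pm=(0,f_a(0)\pm\epsilon)\qquad(a\in I).
\]
For a $j$-row $\ell$, the restriction of $f_a$ to $S_j$ is the same for all $a\in\ell$. Let $\tau_\ell$ be the graph of $f_a+\epsilon\eta$ over $J_\ell$, for any $a\in\ell$. It is a segment. Let $\rho_a$ be the convex hull of $q_a^+$, $q_a^-$ and the four segments $\tau_\ell$ with $\ell\ni a$. If $\ell$ is the $j$-row through $a$, then $\tau_\ell=\rho_a\cap\{\lambda_j=0\}$, so $\tau_\ell$ is an edge of $\rho_a$. Since $|s-f_a(y)|\leq\epsilon$ on $\rho_a$, the axis $y=0$ meets $\rho_a$ exactly in $[q_a^-,q_a^+]$.

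\begin{lemma}\label{L:disjoint}
One can choose $\delta$ and $\epsilon$ so that the following holds for all $a\neq b$. If $a$ and $b$ lie in a common row $\ell$, then $\rho_a\cap\rho_b=\tau_\ell$. Otherwise $\rho_a\cap\rho_b$ is empty.
\end{lemma}

\begin{proof}
The projection $O_a\subset S$ of $\rho_a$ is the convex hull of $0$ and four segments $J_\ell$. It does not depend on $\delta$ or $\epsilon$, and it meets $S_j$ in the segment attached to the $j$-row through $a$. Suppose that $a$ and $b$ have no common row, and let $j$ be the first coordinate in which they differ. Their $j$-rows are distinct, so $\lambda_j>0$ on the compact set $O_a\cap O_b$. As $\delta\to0$, the function $\delta^{-j}(f_a-f_b)$ tends uniformly on $S$ to $(a_j-b_j)\lambda_j$. So we can fix $\delta$ such that, for all such pairs, $f_a-f_b$ has no zero on $O_a\cap O_b$. Then choose $\epsilon<\delta^4/2$ such that $|f_a-f_b|>2\epsilon$ on $O_a\cap O_b$ for all such pairs. This makes $\rho_a$ and $\rho_b$ disjoint.

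Now let $a$ and $b$ lie in a $j$-row $\ell$. Let $\eta_j$ be $y_2,y_1,-y_2,-y_1$ for $j=1,2,3,4$, respectively. Then $|\eta-\eta_j|\leq\lambda_j$ on $S$. Hence
\[
|s-f_a(y)-\epsilon\eta_j(y)|\leq\epsilon\lambda_j(y)
\]
on the four segments used to define $\rho_a$. The inequality also holds at $q_a^\pm$, so by convexity it holds on $\rho_a$. The same is true for $b$. At a point of $\rho_a\cap\rho_b$ we get
\[
\delta^j\lambda_j\leq|a_j-b_j|\,\delta^j\lambda_j=|f_a-f_b|\leq2\epsilon\lambda_j.
\]
Since $2\epsilon<\delta^j$, it follows that $\lambda_j=0$, and the point lies in $\tau_\ell$.
\end{proof}

Call the end of $\tau_\ell$ at which $\eta$ is larger {\it high}, and the other end {\it low}. Call $q_a^+$ high and $q_a^-$ low. In this way every vertex of $\rho_a$ is high or low.

\begin{lemma}\label{L:belt}
The only edges of $\rho_a$ joining a low vertex to a high vertex are the four edges $\tau_\ell$.
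\end{lemma}

\begin{proof}
Let $\Sigma$ be the tetrahedron whose vertices are the points of the graph of $f_a+\epsilon\eta$ over the corners of $S$. The segments $\tau_\ell$ lie in the interiors of its four edges over the sides of $S$. The point $q_a^\pm$ is the midpoint of the edge joining the two vertices with $\eta=\pm1$. So $\rho_a\subset\Sigma$, and each triangular face of $\Sigma$ meets $\rho_a$ in a pentagonal face. This pentagon is spanned by the edges $\tau_\ell$ and $\tau_{\ell'}$ over two adjacent sides of $S$, together with one of $q_a^\pm$. If $\eta=1$ at the common corner of these sides, the remaining edges of the pentagon join the two high ends to each other and the two low ends to $q_a^-$. If $\eta=-1$ there, the same holds with high and low interchanged. It follows that all high vertices are connected by edges with two high ends, and likewise for the low vertices.

In each pentagon join the midpoints of $\tau_\ell$ and $\tau_{\ell'}$ by a segment. The four segments form a simple closed curve on the sphere $\partial\rho_a$. It crosses each $\tau_\ell$ once and meets no other edge. So the high vertices lie in one component of its complement, and the low vertices lie in the other. An edge from a low vertex to a high vertex must meet the curve.
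\end{proof}

\begin{proof}[Proof of Proposition \ref{P:example}]
Let $x=(0,0,-R)$, $u=(0,0,R)$ and $v=(R,R,0)$, with $R$ large. By Lemma \ref{L:disjoint} the $\rho_a$ and their faces form a polyhedral complex, and the intervals $[q_a^-,q_a^+]$ are disjoint. Let $Y$ be obtained by adding, as edges, the closures of the components of $[x,u]\smallsetminus\bigcup\rho_a$. Then (i) holds for large $R$. So does (ii), since $x$ is the unique point of $Y\cup\Delta$ at which $s$ is smallest.

Choose continuous functions $\theta_a:\rho_a\to\R$ that are $0$ at the low vertices, $1$ at the high vertices, and affine on each edge. They agree on the overlaps $\tau_\ell$. Define $\theta$ on $Y$ to be $\theta_a$ modulo $\Z$ on $\rho_a$, and $0$ on the added edges. This map is continuous, and (iv) follows from Lemma \ref{L:belt}.

The triangle $\Delta$ lies in the plane $y_1=y_2$, which misses every $\tau_\ell$. So $\Delta\cap Y$ consists of the pairwise disjoint sets $\Delta\cap\rho_a$, joined in a chain by the added edges. If $\rho_a$ is the $i$-th polytope met on the way from $x$ to $u$, put $\tilde\theta=i-1+\theta_a$ on $\Delta\cap\rho_a$. Extend $\tilde\theta$ by constants over the added edges. We get a continuous real lift of $\theta$ on $\Delta\cap Y$, with $\tilde\theta(x)=0$ and $\tilde\theta(u)=M^4$. This proves (iii). Finally, extend $\tilde\theta$ continuously to $\Delta$ and reduce it modulo $\Z$ to define $\theta$ on $\Delta$.
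\end{proof}

To place $Y$ in a building we use a theorem of Ewald and Ishida \cite{EI} (see also \cite{Ro}): every finite fan of real polyhedral cones is a subfan of a finite complete fan. Apply it to the cones over the cells of a finite complex of convex polytopes in $\R^n\times\{1\}$, and intersect the result with $\R^n\times\{1\}$. It follows that such a complex is a subcomplex of a finite polyhedral decomposition of $\R^n$, in which unbounded cells are allowed. The given cells are not subdivided.

\begin{proof}[Proof of Theorem \ref{T:large}]
Take $Y$, $\Delta$ and $\theta$ from Proposition \ref{P:example} with $M\geq4B$, and regard $\R^3$ as a subspace of $\R^n$. The map $\theta$ extends continuously to a neighborhood of the compact set $Y\cup\Delta$. Let $U$ be the union of those closed cubes of a fine grid that meet $Y\cup\Delta$. Then $\theta$ is defined on $U$, the set $Y\cup\Delta$ lies in the interior of $U$, and $\partial U$ is a finite cubical complex. By (i), the cells of $Y$, the edges $[x,v]$ and $[v,u]$, and the cells of $\partial U$ form a polyhedral complex. Extend it to a polyhedral decomposition of $\R^n$. If the interior of a cell meets $\Delta$, it is disjoint from the subcomplex $\partial U$. Since the interior is connected, the cell lies in $U$.

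By (ii) there is an $n$-simplex $C$ that contains $Y\cup\Delta$ and has $x$ as a vertex. Intersecting our decomposition with $C$ and its faces gives a subdivision of $C$. The cells of $Y$ and the edges $[x,v]$ and $[v,u]$ are still cells, and
\[
N([x,u])\subset Y,\qquad N(\Delta)\subset U.
\]
Label the vertices of $C$ by $0,\ldots,n$, giving $x$ the label $0$. In the barycentric subdivision of the unrefined building, label each barycenter by the dimension of its facet. Copy the subdivision of $C$ to every $n$-simplex by the affine map that preserves labels. The copies agree on common faces. They define a refinement of $X$ that is invariant under all automorphisms.

Let $c$ be a contraction satisfying (2), based at a vertex of the unrefined building. This vertex has label $0$, so we can identify an $n$-simplex containing it with $C$, and the vertex itself with $x$. Let $\gamma=[x,v]+[v,u]$. By (2) we have $c(x)=0$, the chain $c(u)$ lies in $Y$, and the chain $c(\gamma)$ lies in $U$. Since
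\[
\partial c(\gamma)=\gamma-c(\partial\gamma)=\gamma-c(u),
\]
the map $\theta$ has the same total winding along $c(u)$ and along $\gamma$. The path $\gamma$ is homotopic to $[x,u]$ in $\Delta$ with fixed ends, so by (iii) this winding is $M^4$. Orient each $\tau_\ell$ from its low end to its high end. Then (iv) gives
\[
\sum_\ell c(u,\tau_\ell)=M^4.
\]
The sum has $4M^3$ terms, so one of them is at least $M/4\geq B$.
\end{proof}

\section{Schneider-Stuhler complex}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field of residual characteristic $p$, and let $X$ be its reduced building. Fix a real number $r\geq0$. A $G$-invariant refinement is {\it adapted} to $r$ if, in every apartment and for every affine root $\psi$, the function $\psi-r$ has constant sign on the interior of each facet. Cutting along the hyperplanes $\psi=r$ gives an adapted refinement, and its barycentric subdivision is adapted too. If $r$ is rational, then $X_m$ is adapted for suitable $m$. So for every $r$, Theorems \ref{T:dual} and \ref{T:bary} provide an adapted refinement that has a contraction satisfying (1)--(3) at each vertex. Fix such a refinement, a vertex $x$, and such a contraction $c$ based at $x$.

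Let $K_\sigma$ be the Moy-Prasad group $G_{y,r,+}$ of an interior point $y$ of $\sigma$. It is a pro-$p$ group that fixes $\sigma$ pointwise. Let $V$ be a smooth representation of $G$ on a $\Z[1/p]$-module, and let $e_\sigma$ denote averaging over $K_\sigma$. The Schneider-Stuhler complex is the subcomplex
\[
C_*(X,V)=\bigoplus_\sigma\sigma\otimes V^{K_\sigma}
\]
of $C_*(X)\otimes V$, augmented by $V$ in degree $-1$. For its exactness see \cite{SS}, \cite{MS} and \cite{BS}. The proof below follows the argument of \cite{BS}; what (3) adds is the form of the contraction.

\begin{prop}
The formulas $h(v)=x\otimes e_xv$ and
\[
h(\sigma\otimes v)=\sum_\tau c(\sigma,\tau)\,\tau\otimes e_\tau v
\]
define an operator on $C_*(X,V)$ that restricts to a contracting homotopy of $C_*(X,V)^{K_x}$. Each of its matrix entries $V^{K_\sigma}\to V^{K_\tau}$ is $0$ or $\pm e_\tau$. In particular, if $V$ is unitary, all entries have norm at most $1$, whatever $G$, $r$ and $x$ may be.
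\end{prop}

\begin{proof}
Suppose that $c(\sigma,\tau)\neq0$, and work in an apartment containing $x$ and $\sigma$. By (2) there are $y\in\sigma$ and $z\in[x,y]$ such that $z$ is interior to a facet containing $\tau$. Choose a system of positive roots that are all non-negative on $x-y$. We have the Iwahori decomposition $K_\tau=U_\tau T_{r,+}\bar U_\tau$ (\cite{MP}, Theorem 4.2). Here $T_{r,+}$ is the same for all facets of the apartment. The groups $U_\tau$ and $\bar U_\tau$ are generated by the affine root groups $U_\psi$ such that $\psi>r$ on the interior of $\tau$ and the gradient of $\psi$ is positive, respectively negative.

For all these $\psi$ we have $\psi(z)>r$. If the gradient is positive, then $\psi(x)\geq\psi(z)>r$. If it is negative, then $\psi(y)\geq\psi(z)>r$, so $\psi>r$ on the interior of $\sigma$. Therefore
\[
K_\tau=(K_\tau\cap K_x)(K_\tau\cap K_\sigma).
\]
So for $v\in V^{K_\sigma}$, the element $\tau\otimes e_\tau v$ is the average of $\tau\otimes v$ over $K_\tau\cap K_x$. It follows that $e_xh=e_x(c\otimes1)$ on $C_*(X,V)$. By (1), both $h$ and $c\otimes1$ commute with $K_x$, so they agree on $C_*(X,V)^{K_x}$. Hence $\partial h+h\partial=1$ there. The assertion about the entries is (3).
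\end{proof}

\end{document}
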